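# DISTRIBUTION-FREE LIL BEHAVIOR

Claude

*Autonomous unpublished manuscript*

Let $S_n$ be the $n$th partial sum of i.i.d. real random variables with an arbitrary nondegenerate distribution. We prove that the normal score of $S_n$, computed from the distribution of $S_n$ itself, always satisfies the Hartman–Wintner LIL with constant one. Strassen's functional LIL holds in the same generality, and the normal distribution is the extreme case for upper classes. We obtain corresponding laws for sums over general families of sets, including moving windows, rectangles and planar convex sets. The main tool is a maximal inequality for set-indexed sums which involves only the entropy with inclusion of the family and an absolute constant. No moment, symmetry or tail regularity assumption is made.

*AMS subject classifications.* 60F15, 60G50, 60E15.

*Key words and phrases.* Law of the iterated logarithm, quantiles, normal scores, set-indexed sums, entropy with inclusion, integral tests.

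**1. Introduction.** Throughout, $X,X_1,X_2,\ldots$ are i.i.d. real random variables with partial sums $S_n$, and $Lx=\log(\max\{e,x\})$. For a centered $X$ with variance $\sigma^2\in(0,\infty)$, Hartman and Wintner [17] proved the law of the iterated logarithm (LIL)

$$\limsup_{n\to\infty}\pm S_n/\sqrt{2nLLn}=\sigma\qquad\text{a.s.}\tag{1.1}$$

Strassen [26] found its functional form, and later showed that a finite variance is necessary.

A long line of work has looked for other normalizing sequences when the variance is infinite; see Feller [14], Klass [21], Pruitt [25] and Martikainen [22]. Einmahl and Li [10] determined the cluster set of $S_n/c_n$ for regular sequences $c_n$ under the condition $\sum_n\mathbb P\{|X|\ge c_n\}<\infty$, and characterized LIL behavior for many sequences of the form $\sqrt{nh(n)}$.

No theorem of this form can cover all distributions. By results of Rogozin, Heyde and Kesten (see [20]), a nondecreasing sequence $c_n\to\infty$ with

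$$0<\limsup_{n\to\infty}|S_n-\operatorname{med}S_n|/c_n<\infty\qquad\text{a.s.}$$

exists only if $X$ is in the domain of partial attraction of the normal law. For symmetric stable laws of index $\alpha<2$ one has instead Chover's law [6],

$$\limsup_{n\to\infty}|S_n/n^{1/\alpha}|^{1/LLn}=e^{1/\alpha}\qquad\text{a.s.}\tag{1.2}$$

Even when a normalizing sequence exists, it may be hard to interpret. For the Feller–Pruitt density $|x|^{-3}$, $|x|\ge1$, the sequence found in [10] is

$$\sqrt{2n\,Ln\,LLn\,(1+LLn\,\sin^2(LLLn))}.\tag{1.3}$$

This leads to the following question.

PROBLEM 1. Is there one form of the LIL, and of Strassen's theorem, which is true for every nondegenerate distribution?

We show that there is. Instead of dividing $S_n$ by a constant, we locate it in its own distribution. If the distribution function $F_n$ of $S_n$ is continuous and $\Phi$ is the standard normal distribution function, the basic result reads

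$$\limsup_{n\to\infty}\pm\Phi^{-1}(F_n(S_n))/\sqrt{2LLn}=1\qquad\text{a.s.}\tag{1.4}$$

For normal $X$ this is (1.1), and for symmetric stable $X$ it gives (1.2).

The LIL is one of many strong laws for sums $S_A=\sum_{i\in A}X_i$, where $A$ runs through a family of finite sets. Others concern moving windows (Erdős and Rényi [11], Csörgő and Révész [7]), subsequences (Weber [27]), rectangles (Wichura [28]) and general classes of sets (Bass and Pyke [4], Bass [3]). Each comes with its own moment assumptions. Frolov [15] unified the laws for moving windows under a one-sided Cramér condition.

PROBLEM 2. For which families of sets is the almost sure growth of $S_A$, measured by the quantiles of $S_A$, the same for all distributions?

We prove that two conditions on the family suffice. One limits overlaps, and is automatic in the set-indexed LIL. The other is Dudley's condition on the entropy with inclusion. This is the discrete form of the condition under which Alexander and Pyke [1] proved the uniform central limit theorem for variables with finite variance.

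The closest earlier result valid for general distributions is Kesten's series criterion [19] for the limit points of $S_n/c_n$. It allows the boundary to move by a small multiple of $c_n$. Such a move may change a tail probability of $S_n$ enormously, or hardly at all, so (1.4) needs a different argument. Lemmas 1 and 2 below supply it: they give regularity properties shared by the tails of all i.i.d. sums. Our theorems do not compute quantiles. To get an explicit normalizing sequence from them one still has to estimate the tail of $S_n$.

The results are stated in Section 2. Section 3 proves Theorems 3 and 4, which concern Problem 2. Section 4 proves Theorems 1 and 2 and the corollaries. Section 5 contains examples, among them the Feller–Pruitt density.

**2. Statement of main results.** The variables $X_i$ may be indexed by any countable set, and $A$ always denotes a nonempty finite set of indices. For $x\in\mathbb R$ and $0<\varepsilon<1$ put

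$$p_n(x)=\mathbb P\{S_n\ge x\},\qquad q_n(\varepsilon)=\inf\{x:\mathbb P\{S_n>x\}\le\varepsilon\}.$$

The *$p$-value* and the *normal score* of $S_A$ are

$$U_A=p_{|A|}(S_A),\qquad Z_A=\Phi^{-1}\big(\tfrac12F_{|A|}(S_A-)+\tfrac12F_{|A|}(S_A)\big).$$

We write $(a,b]=\{a+1,\ldots,b\}$, $U_n=U_{(0,n]}$ and $Z_n=Z_{(0,n]}$.

Given integers $1\le m_n\le n$, cut $(0,n]$ into $m_n$ blocks at the points $\lfloor in/m_n\rfloor$. Let $Z_{n,i}$ be the normal score of the sum over the $i$th block. Define $f_n\in C[0,1]$ by linear interpolation of the values

$$f_n(i/m_n)=(2m_nLLn)^{-1/2}\sum_{j\le i}Z_{n,j},\qquad0\le i\le m_n.$$

Let $\mathcal K$ be Strassen's set of absolutely continuous $f$ with $f(0)=0$ and $\int_0^1f'^2\le1$.

THEOREM 1. *Let $X$ be any nondegenerate random variable. With probability one,*

$$\limsup_{n\to\infty}\pm Z_n/\sqrt{2LLn}=1,\tag{2.1}$$

*and the cluster set of $\{Z_n/\sqrt{2LLn}\}$ is $[-1,1]$.*

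*If $m_n\to\infty$ and $m_n=o(LLn/LLLn)$, then with probability one $\{f_n\}$ is relatively compact in $C[0,1]$ and has cluster set $\mathcal K$.*

The next theorem sharpens (2.1). It applies to one-sided and two-sided boundaries with any centering, and the boundaries need not be monotone.

THEOREM 2. *Let $X$ be arbitrary. Let $I_n\subset\mathbb R$ be intervals, bounded or not, and set $\pi_n=\mathbb P\{S_n\notin I_n\}$.*

(i) *If $\sum_n\pi_n/n=\infty$, then a.s. $S_n\notin I_n$ infinitely often.*

(ii) *If $\pi_n\le\varepsilon_n$ for large $n$, where $\varepsilon_n\in(0,1)$ is nonincreasing and*

$$\sum_n\frac{\varepsilon_nL(1/\varepsilon_n)}{n}<\infty,\tag{2.2}$$

*then a.s. $S_n\in I_n$ for all large $n$.*

REMARK 1. Condition (2.2) is the exact test for normal $X$, and the series in (i) is the exact test for Cauchy $X$ (Example 1). So the gap between (i) and (ii) reflects a real dependence on the distribution.

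COROLLARY 1. *For every nondegenerate $X$,*

$$1\le\limsup_{n\to\infty}\frac{Z_n^2-2LLn}{LLLn}\le3\qquad a.s.$$

*The value is $3$ for normal $X$ and $1$ for Cauchy $X$.*

We turn to Problem 2. For finite sets $B\subset B'$, the *bracket* $[B,B']$ consists of all $A$ with $B\subset A\subset B'$. Its *width* is $|B'\setminus B|$. Let $\mathcal A$ be a finite class of sets and $n=\min_{A\in\mathcal A}|A|$. Let $H(u)=H_{\mathcal A}(u)$ be the logarithm of the least number of brackets of width at most $un$ which cover $\mathcal A$, and put

$$J(\delta)=\int_0^\delta\sqrt{H(u)/u}\,du.$$

THEOREM 3. *There is an absolute constant $C$ such that for every distribution of $X$, every finite class $\mathcal A$, and all $\xi\ge1$ and $\delta>0$,*

$$\mathbb P\Big\{\min_{A\in\mathcal A}U_A\le e^{-\xi}\Big\}\le\exp\Big(-\xi+H(\delta)+C\big(1+\xi^{1/2}J(\delta)+\xi^{3/2}\delta^{1/2}\big)\Big).\tag{2.3}$$

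Now let $\mathcal A_1,\mathcal A_2,\ldots$ be disjoint nonempty finite classes, and put $\rho(A,A')=|A\cap A'|/\sqrt{|A||A'|}$. We use two conditions. The first is Dudley's:

$$\int_0^1\sqrt{H^*(u)/u}\,du<\infty,\qquad\text{where }H^*=\sup_kH_{\mathcal A_k}.\tag{2.4}$$

The second is that for every $\eta>0$ there is a constant $K_\eta$ with

$$\sum_{i,j=1}^N\rho(A_i,A_j)\le K_\eta N^{1+\eta}\tag{2.5}$$

whenever $A_1,\ldots,A_N$ belong to distinct classes. Given any weight function $w\ge1$ on $\bigcup_k\mathcal A_k$, set

$$w_k=\min_{A\in\mathcal A_k}w(A),\qquad\kappa=\inf\Big\{s>0:\sum_ke^{-sw_k}<\infty\Big\}\in[0,\infty].$$

THEOREM 4. *Let $X$ be arbitrary, and let $A$ range over $\bigcup_k\mathcal A_k$.*

(i) *If (2.4) holds and $s>\kappa$, then a.s. $S_A>q_{|A|}(e^{-sw(A)})$ for only finitely many $A$.*

(ii) *If (2.5) holds and $0<s<\kappa$, then a.s. $S_A\ge q_{|A|}(e^{-sw(A)})$ for infinitely many $A$.*

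The critical value $\kappa$ does not involve the distribution of $X$. Below, limits in $A$ are taken along any enumeration of $\bigcup_k\mathcal A_k$.

COROLLARY 2. *Assume (2.4), (2.5), $0<\kappa<\infty$ and $w(A)\to\infty$. Let $X$ be nondegenerate, and assume that $X$ has no atoms or that $w(A)=o(\log|A|)$. Then*

$$\limsup_A\pm Z_A/\sqrt{2w(A)}=\sqrt\kappa\qquad a.s.$$

COROLLARY 3 (Set-indexed LIL). *For all large $k$, let $\mathcal A_k$ be a nonempty finite class of sets with $2^k\le|A|<2^{k+1}$, and assume (2.4). Then for every nondegenerate $X$,*

$$\limsup_A\pm Z_A/\sqrt{2LL|A|}=1\qquad a.s.$$

**3. Proofs of Theorems 3 and 4.** The letter $C$ denotes constants which may change from line to line. In this section they are absolute. The definitions give

$$\mathbb P\{U_A\le\varepsilon\}\le\varepsilon\le p_{|A|}(q_{|A|}(\varepsilon))\tag{3.1}$$

and

$$U_A<\varepsilon\ \Longrightarrow\ S_A>q_{|A|}(\varepsilon)\ \Longrightarrow\ U_A\le\varepsilon.\tag{3.2}$$

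The first lemma says that adding a short block, and raising the level by its median, cannot greatly increase a tail probability. When $p_k(x)$ is near $1/Lk$ we use blocks of length about $k/LLk$, the length which appears in Klass's normalizing sequence [21].

LEMMA 1. *Let $k,\ell,r\ge1$ be integers with $r\ell\le k+\ell$, and suppose that $\mathbb P\{S_\ell\le\mu\}\ge1/2$. Then for all $x$,*

$$p_{k+\ell}(x+\mu)\le4p_k(x)+e^{-r/8}.$$

PROOF. Let $V_1,\ldots,V_r$ be the sums over $r$ disjoint blocks of length $\ell$ in $(0,k+\ell]$. By Hoeffding's bound for the binomial distribution, more than $r/4$ of them are at most $\mu$, except on an event of probability at most $e^{-r/8}$.

Off this event, $S_{k+\ell}\ge x+\mu$ implies that $S_{k+\ell}-V_i\ge x$ for more than $r/4$ indices $i$. Each $S_{k+\ell}-V_i$ is distributed as $S_k$, so the expected number of such indices is $rp_k(x)$. Apply Markov's inequality. □

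Put $\psi(t)=\mathbb E\min\{X^2/t^2,1\}$ for $t>0$. Esseen's inequality ([12]; see also Chapter 2 of [24]) states that

$$\sup_y\mathbb P\{y\le S_\ell\le y+\lambda\}\le C\big(\ell\,\mathbb E\min\{(X_1-X_2)^2/\lambda^2,1\}\big)^{-1/2}.\tag{3.3}$$

LEMMA 2. *There is an absolute constant $C_0\ge1$ with the following property. Suppose that $0$ is a median of $X$, that $\ell\psi(\lambda)\ge C_0$, and that $r\ge2$ and $N\ge r\ell$ are integers. Then for all $y$,*

$$p_N(y-\lambda)\le16p_N(y)+e^{-r/8}.$$

PROOF. By weak symmetrization, $\mathbb P\{|X_1-X_2|\ge t\}\ge\frac12\mathbb P\{|X|\ge t\}$. The expectation in (3.3) is therefore at least $\psi(\lambda)/2$. Choose $C_0$ so that the right side of (3.3) is at most $1/4$.

If $\mu$ is a median of $S_\ell$, it follows that $\mathbb P\{S_\ell>\mu+\lambda\}\ge1/4$. By independence, $p_{N-\ell}(y-\lambda-\mu)\le4p_N(y)$. Now use Lemma 1 with $k=N-\ell$ and $x=y-\lambda-\mu$. □

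The next lemma concerns bounded variables. It is proved by chaining with level-dependent truncation, a method due to Bass [3] and Ossiander [23]. We include the proof to have exactly the form we need.

LEMMA 3. *Let $Y_i$, $i\in G$, be i.i.d. copies of $Y$, where $|G|\le\delta n$, $|Y|\le M$, $\mathbb EY^2\le\sigma^2$ and $\delta n\sigma^2\le M^2$. Let $\mathcal D$ be a class of subsets of $G$ which, for each $u>0$, is covered by $e^{H(u)}$ brackets of width at most $un$, where $H$ is nonincreasing. Then for $\xi\ge1$,*

$$\mathbb P\Big\{\max_{D\in\mathcal D}\Big|\sum_{i\in D}(Y_i-\mathbb EY)\Big|>C_1\big(\sigma\sqrt n\,J(\delta)+M\xi\big)\Big\}\le e^{-\xi},$$

*where $C_1$ is an absolute constant.*

PROOF. We may assume $\sigma>0$. For $j\ge0$ put

$$\delta_j=4^{-j}\delta,\qquad\xi_j=\xi+j+2+\sum_{i=1}^jH(\delta_i),\qquad v_j=\sigma\sqrt{\delta_jn\xi_j}.$$

Let $b_0=M$ and $b_j=v_j/\xi_j$ for $j\ge1$. These numbers decrease to $0$.

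For each $j\ge1$ fix a cover by brackets of width at most $\delta_jn$, and assign to each $D$ one bracket containing it. Let $[B_j,B_j']$ be the intersection of $[\emptyset,G]$ with the brackets assigned to $D$ at levels $1,\ldots,j$. Set $G_j=B_j'\setminus B_j$ for $j\ge0$ and $\Delta_j=B_j\setminus B_{j-1}$ for $j\ge1$.

The sets $G_j$ decrease, $|G_j|\le\delta_jn$ and $\Delta_j\subset G_{j-1}$. Since $G_j$ is eventually empty, $D$ is the disjoint union of the $\Delta_j$. As $D$ varies, each of $G_j$ and $\Delta_j$ takes at most $\exp(\sum_{i\le j}H(\delta_i))$ values. Define

$$Y_i^{(j)}=Y_iI\{|Y_i|\le b_j\},\qquad R_i^{(j)}=|Y_i|\,I\{b_{j+1}<|Y_i|\le b_j\}.$$

By Bernstein's inequality, a sum of independent centered variables bounded by $b$, with variance at most $V$, exceeds $\sqrt{2Vx}+bx$ in absolute value with probability at most $2e^{-x}$. Take $x=\xi_j$. Outside an event of probability at most $\sum_{j\ge0}4e^{-\xi-j-2}\le e^{-\xi}$, we then have, for all $D$ and all $j\ge1$,

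$$\Big|\sum_{i\in\Delta_j}(Y_i^{(j)}-\mathbb EY_i^{(j)})\Big|\le5v_j,\qquad\sum_{i\in G_j}(R_i^{(j)}-\mathbb ER_i^{(j)})\le3v_j,$$

and the last sum with $j=0$ is at most $3M\xi_0$. Also, for $j\ge0$,

$$\sum_{i\in G_j}\mathbb ER_i^{(j)}\le\delta_jn\sigma^2/b_{j+1}=4v_{j+1}.$$

If $i\in\Delta_s$, then $|Y_i-Y_i^{(s)}|=\sum_{j<s}R_i^{(j)}$, and $i\in G_j$ for every $j<s$. Hence

$$\begin{aligned}\Big|\sum_{i\in D}(Y_i-\mathbb EY)\Big|&\le\sum_{s\ge1}\Big|\sum_{i\in\Delta_s}(Y_i^{(s)}-\mathbb EY_i^{(s)})\Big|+\sum_{j\ge0}\sum_{i\in G_j}(R_i^{(j)}+\mathbb ER_i^{(j)})\\&\le16\sum_{j\ge1}v_j+9M\xi.\end{aligned}$$

Finally, subadditivity of the square root gives

$$\sum_{j\ge1}v_j\le C\sigma\sqrt{\delta n\xi}+2\sigma\sqrt n\sum_{i\ge1}\sqrt{\delta_iH(\delta_i)}\le CM\xi+2\sigma\sqrt n\,J(\delta),$$

because $\sqrt{\delta_iH(\delta_i)}\le\int_{\delta_{i+1}}^{\delta_i}\sqrt{H(u)/u}\,du$. □

PROOF OF THEOREM 3. We show that, within one bracket, a small $p$-value for some member forces a small $p$-value for the largest set of the bracket. Adding a constant to $X$ does not change $U_A$, so assume that $0$ is a median of $X$. Put $\varepsilon=e^{-\xi}$.

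*Step* 1 (*parameters*). If $\delta n<1$, then $e^{H(\delta)}=|\mathcal A|$, and (2.3) follows from (3.1). If $72C_0\xi\delta\ge1$, the right side of (2.3) exceeds $1$ once $C\ge\sqrt{72C_0}$. We may therefore assume that

$$\delta n\ge1,\qquad T:=(72C_0\xi\delta)^{-1/2}\ge1.$$

Let $r=\lceil8\xi\rceil$ and $\ell=\lfloor n/r\rfloor$. Then $e^{-r/8}\le\varepsilon$ and $n\ge72\xi\ge r$. Thus $\ell\ge n/(18\xi)$, and

$$\delta n\le\ell/(4C_0T^2).\tag{3.4}$$

The function $\psi$ is continuous and decreases from $\mathbb P\{X\ne0\}$ to $0$. If $\ell\,\mathbb P\{X\neq0\}>C_0$, choose $\lambda>0$ with $\ell\psi(\lambda)=C_0$. Otherwise set $\lambda=0$. Define

$$M=\lambda/T,\qquad\sigma^2=C_0\lambda^2/\ell,\qquad Y_i=\max\{-M,\min\{X_i,M\}\},\qquad a=\mathbb EY_i.$$

When $\lambda>0$ we have $\mathbb P\{|X|>M\}\le\psi(M)\le T^2\psi(\lambda)$ and $\mathbb EY_i^2\le\lambda^2\psi(\lambda)$. Using (3.4), we find in both cases that

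$$\delta n\,\mathbb P\{|X|>M\}\le\tfrac14,\qquad\mathbb EY_i^2\le\sigma^2,\qquad\delta n\sigma^2\le M^2/4.\tag{3.5}$$

For $1\le j\le\delta n$, Chebyshev's inequality now gives

$$\mathbb P\{S_j>aj+2M\}\le\tfrac14+\tfrac1{16}<\tfrac12.\tag{3.6}$$

*Step* 2 (*removing large negative terms*). Fix a bracket $[B,B']$ of width at most $\delta n$ which meets $\mathcal A$. Put $G=B'\setminus B$ and $N=|B'|\ge n$. Consider the events

$$E=\{U_A\le\varepsilon\text{ for some }A\in\mathcal A\cap[B,B']\},\qquad E_0=\{X_i\ge-M\text{ for all }i\in G\}.$$

Both are increasing in each $X_i$, and $\mathbb P(E_0)\ge3/4$ by (3.5). Harris's inequality [16] says that increasing events are positively correlated under a product measure. Therefore

$$\mathbb P(E)\le\tfrac43\,\mathbb P(E\cap E_0).\tag{3.7}$$

The sets $B'\setminus A$, for $A\in\mathcal A\cap[B,B']$, are subsets of $G$. Taking complements in $G$ turns brackets for $\mathcal A$ into brackets for these sets, without increasing widths. Let $h=C_1(\sigma\sqrt n\,J(\delta)+M\xi)$. By Lemma 3, the event

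$$E_1=\Big\{\sum_{i\in B'\setminus A}(Y_i-a)\ge-h\text{ for all }A\in\mathcal A\cap[B,B']\Big\}$$

has probability at least $1-\varepsilon$.

*Step* 3 (*passing from $A$ to $B'$*). Let $t=\lceil(h+2M)/\lambda\rceil$ if $\lambda>0$, and $t=0$ otherwise. This number is not random, and

$$t\le3+C_1\big(\sqrt{C_0n/\ell}\,J(\delta)+\xi/T\big)\le C\big(1+\xi^{1/2}J(\delta)+\xi^{3/2}\delta^{1/2}\big).\tag{3.8}$$

On $E\cap E_0\cap E_1$, choose $A\in\mathcal A\cap[B,B']$ with $U_A\le\varepsilon$. Put $j=|B'\setminus A|$ and $x=S_A+aj+2M$. Since $X_i\ge Y_i$ for $i\in G$,

$$S_{B'}\ge S_A+aj-h\ge x-t\lambda.$$

By (3.4), $rj\le r\ell\le N$. Lemma 1 and (3.6) thus give

$$p_N(x)\le4U_A+\varepsilon\le5\varepsilon,$$

an inequality which is obvious if $j=0$. When $\lambda>0$, Lemma 2 shows that $p_N(y-\lambda)+\varepsilon\le16(p_N(y)+\varepsilon)$ for every $y$. Applying this $t$ times, we obtain

$$U_{B'}\le p_N(x-t\lambda)\le6\cdot16^t\varepsilon.$$

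The set $B'$ is fixed, so by (3.1) this has probability at most $6\cdot16^t\varepsilon$. With (3.7) we get $\mathbb P(E)\le10\cdot16^t\varepsilon$. Summing over $e^{H(\delta)}$ brackets and using (3.8) proves (2.3). □

The lower bounds rest on a known consequence of Hoeffding's decomposition [18]. It underlies the maximal correlation theorem of Dembo, Kagan and Shepp [8].

LEMMA 4. *Let $g$ be a symmetric square integrable function of $(X_i)_{i\in A}$, and let $g'$ be a square integrable function of $(X_i)_{i\in A'}$. Then*

$$|\operatorname{Cov}(g,g')|\le\big(|A\cap A'|/|A|\big)^{1/2}(\operatorname{Var}g\,\operatorname{Var}g')^{1/2}.$$

*If $g'$ is symmetric too, the first factor can be replaced by $\rho(A,A')$.*

PROOF. Let $D=A\cap A'$. By symmetry, all Hoeffding components of $g$ of order $j$ have the same variance $\theta_j$. Consequently

$$\operatorname{Var}\mathbb E[g\mid X_i,i\in D]=\sum_{j\ge1}\binom{|D|}{j}\theta_j\le\frac{|D|}{|A|}\sum_{j\ge1}\binom{|A|}{j}\theta_j=\frac{|D|}{|A|}\operatorname{Var}g.$$

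Given $(X_i)_{i\in D}$, the variables $g$ and $g'$ are independent. Their covariance is thus the covariance of their conditional expectations. Apply the Cauchy–Schwarz inequality. □

PROOF OF THEOREM 4. (i) Since $H^*$ is nonincreasing,

$$2\sqrt{uH^*(u)}\le\int_0^u\sqrt{H^*(v)/v}\,dv\to0\qquad\text{as }u\to0.$$

Fix $\theta\in(0,1)$ and take $\delta=\theta/\xi$ in (2.3). As $\xi\to\infty$, the exponent is at most $-\xi+C\sqrt\theta\,\xi+o(\xi)$, uniformly over the classes $\mathcal A_k$. Hence for every $\eta>0$ there is a constant $K$ with

$$\mathbb P\Big\{\min_{A\in\mathcal A_k}U_A\le\varepsilon\Big\}\le K\varepsilon^{1-\eta}\qquad\text{for all }k\text{ and all }\varepsilon\in(0,1).$$

Choose $\eta$ with $(1-\eta)s>\kappa$, and take $\varepsilon=e^{-sw_k}$. The assertion follows from (3.2) and the Borel–Cantelli lemma, since each class is finite.

(ii) Fix $s'\in(s,\kappa)$. There are arbitrarily large $t$ for which $w_k\le t$ holds for at least $e^{s't}$ indices $k$. Otherwise $\sum_ke^{-s''w_k}$ would converge for every $s''>s'$.

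Let $\mathcal F$ be a finite collection of sets. For such a $t$, if it is large enough, we can choose $N=\lceil e^{s't}/2\rceil$ sets $A_i\notin\mathcal F$ from distinct classes with $w(A_i)\le t$. Put $\varepsilon=e^{-st}$,

$$E_i=\{S_{A_i}\ge q_{|A_i|}(\varepsilon)\},\qquad g_i=I_{E_i}/\mathbb P(E_i).$$

Then $\mathbb Eg_i=1$, and $\operatorname{Var}g_i\le1/\varepsilon$ by (3.1). Lemma 4, Chebyshev's inequality and (2.5) give

$$\mathbb P\{\text{no }E_i\text{ occurs}\}\le\frac1{N^2\varepsilon}\sum_{i,j}\rho(A_i,A_j)\le K_\eta N^{\eta-1}e^{st}.$$

If $(1-\eta)s'>s$, this tends to $0$ as $t\to\infty$. Since $\varepsilon\le e^{-sw(A_i)}$, almost surely some $A\notin\mathcal F$ satisfies the inequality in (ii). There are only countably many $\mathcal F$, so infinitely many $A$ do. □

**4. Proofs of Theorems 1 and 2.** We need three simple facts. First, $U_A\le2(1-\Phi(Z_A))$, so that

$$Z_A\ge z\ge0\ \Longrightarrow\ U_A\le e^{-z^2/2}.\tag{4.1}$$

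Replacing $X$ by $-X$ changes the sign of every normal score.

Second, if $X$ is nondegenerate, the largest atom of $S_n$ has mass $O(n^{-1/2})$ by (3.3). Randomizing $\Phi(Z_n)$ over the jumps of $F_n$ produces a uniform variable, and moves it by at most this amount. Hence

$$\sup_z|\mathbb P\{Z_n\le z\}-\Phi(z)|=O(n^{-1/2}).\tag{4.2}$$

Third, suppose that $\sum_k\mathbb P(E_k)=\infty$ and that for some $c<1$,

$$|\operatorname{Cov}(I_{E_j},I_{E_k})|\le Cc^{|j-k|}\sqrt{\mathbb P(E_j)\mathbb P(E_k)}.\tag{4.3}$$

Then the variance of $\sum_{k\le N}I_{E_k}$ is at most a constant times its mean. By Chebyshev's inequality, infinitely many $E_k$ occur a.s.

PROOF OF THEOREM 1. We treat the case $m_n\to\infty$ together with the case $m_n\equiv1$, in which $f_n(t)=tZ_n/\sqrt{2LLn}$.

*Part* 1 (*the upper bound*). We show that

$$\limsup_{n\to\infty}\int_0^1f_n'^2=\limsup_{n\to\infty}\frac1{2LLn}\sum_{i\le m_n}Z_{n,i}^2\le1\qquad\text{a.s.}\tag{4.4}$$

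Fix a large $k$, and let $m=\max\{m_n:n<2^{k+1}\}$. Then $m=o(Lk/LLk)$. Let $\mathcal I$ be the class of intervals in $(0,2^{k+1}]$ of length at least $2^{k-1}/m$. It contains all the blocks belonging to any $n\in[2^k,2^{k+1})$.

Rounding both endpoints to a grid shows that $H_{\mathcal I}(u)\le2\log(9m/u)$ for $u\le1$. Apply Theorem 3 to $X$ and to $-X$ with $\xi=j$ and $\delta=1/(mj^3)$. In view of (4.1), we obtain for all integers $j\ge0$ that

$$\mathbb P\{Z_I^2\ge2j\text{ for some }I\in\mathcal I\}\le Cm^4(1+j)^6e^{-j},\tag{4.5}$$

the case $j=0$ being trivial.

Given integers $j_1,\ldots,j_\nu\ge0$, define stopping times as follows. Let $\tau_0=0$. Let $\tau_i$ be the least $b$ for which some $(a,b]\in\mathcal I$ with $a\ge\tau_{i-1}$ satisfies $Z_{(a,b]}^2\ge2j_i$, and let $\tau_i=\infty$ if there is none. Suppose that $\mathcal I$ contains disjoint intervals, ordered from left to right, whose squared scores are at least $2j_1,\ldots,2j_\nu$. Then $\tau_\nu<\infty$. By the strong Markov property and (4.5), this has probability at most

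$$\prod_{i\le\nu}Cm^4(1+j_i)^6e^{-j_i}.$$

Let $\eta>0$ and $R=\lceil(1+\eta)\log k\rceil$. If $\sum_iZ_{n,i}^2\ge2(R+m)$, there are integers $0\le j_i\le Z_{n,i}^2/2$ with sum $R$. For each $\nu\le m$ there are at most $(R+1)^m$ vectors $(j_1,\ldots,j_\nu)$ with this sum. Therefore

$$\mathbb P\Big\{\max_{2^k\le n<2^{k+1}}\sum_iZ_{n,i}^2\ge2(R+m)\Big\}\le m\big(Cm^4(R+1)^7\big)^me^{-R}=k^{-1-\eta+o(1)}.$$

The Borel–Cantelli lemma yields (4.4). In particular, the uniform distance from $f_n$ to the compact set $\mathcal K$ tends to $0$.

*Part* 2 (*the cluster set*). Let $f\in\mathcal K$ with $\theta=\int_0^1f'^2<1$. If $m_n\equiv1$, take $f$ linear. Put

$$z_{n,i}=\sqrt{2m_nLLn}\,\Big(f\Big(\frac i{m_n}\Big)-f\Big(\frac{i-1}{m_n}\Big)\Big),\qquad E_n=\bigcap_{i\le m_n}\{|Z_{n,i}-z_{n,i}|\le1\}.$$

The Cauchy–Schwarz inequality gives $\sum_iz_{n,i}^2\le2\theta LLn$. By the symmetry of the normal density,

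$$\Phi(z+1)-\Phi(z-1)\ge(\Phi(1)-\Phi(-1))e^{-z^2/2}\ge0.68\,e^{-z^2/2}.$$

The error in (4.2) for a block is $O((m_n/n)^{1/2})=o(1/Ln)$. Since the blocks are independent, for large $n$,

$$\mathbb P(E_n)\ge2^{-m_n}(Ln)^{-\theta}=(Ln)^{-\theta-o(1)}.$$

Along $n_k=k^k$ we thus have $\sum_k\mathbb P(E_{n_k})=\infty$.

Let $k$ be large and $j<k$. The interval $(0,n_j]$ lies in the first block of $(0,n_k]$. It occupies a fraction of that block which is at most

$$2m_{n_k}k^{-(k-j)}\le4^{-(k-j)}.$$

Conditioning $I_{E_{n_k}}$ on the variables of the first block gives a symmetric function of them. This does not increase the variance, and does not change the covariance with $I_{E_{n_j}}$. Lemma 4 now gives (4.3) with $c=1/2$. Hence infinitely many $E_n$ occur a.s.

On $E_n$, the function $f_n$ is within $(m_n/(2LLn))^{1/2}=o(1)$ of the polygonal interpolation of $f$ at the points $i/m_n$. So $f$ is a.s. a cluster point. Letting $f$ run through a countable dense set, and using Part 1, we obtain all the assertions. □

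PROOF OF THEOREM 2. (i) Choose $n_k\in[2^k,2^{k+1})$ at which $\pi_n$ is largest. Then $\sum_k\pi_{n_k}\ge\sum_n\pi_n/n=\infty$. By Lemma 4, the events $\{S_{n_k}\notin I_{n_k}\}$ satisfy (4.3) with $c=2^{-1/2}$.

(ii) Let $0<\varepsilon<1$ and $r=\lceil8L(1/\varepsilon)\rceil$. Consider integers $1\le M\le N$ with $r(N-M)\le N$. We argue as in the proof of Lévy's inequality. Let $\tau$ be the first $n\in[M,N]$ with $U_n\le\varepsilon$, if there is one.

Given $\tau=n$, the sum $S_N-S_n$ is at least its median $\mu$ with probability at least $1/2$. When this happens, Lemma 1 gives

$$U_N\le p_N(S_n+\mu)\le4\varepsilon+e^{-r/8}\le5\varepsilon.$$

(For $n=N$ there is nothing to prove.) By (3.1), $\mathbb P\{\min_{M\le n\le N}U_n\le\varepsilon\}\le10\varepsilon$.

The block $[2^k,2^{k+1})$ is covered by $r$ such windows, so

$$\mathbb P\Big\{\min_{2^k\le n<2^{k+1}}U_n\le\varepsilon\Big\}\le90\,\varepsilon L(1/\varepsilon).\tag{4.6}$$

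The function $\varepsilon L(1/\varepsilon)$ is increasing. By (2.2), the bounds (4.6) with $\varepsilon=\varepsilon_{2^k}$ are summable in $k$. If $S_n$ lies to the right of $I_n$, then $U_n\le\pi_n$, so a.s. this happens only finitely often. Apply the same argument to $-X$. □

REMARK 2. Part (i) used only permutation invariance. Thus any events $E_n$ which depend symmetrically on $X_1,\ldots,X_n$ and satisfy $\sum_n\mathbb P(E_n)/n=\infty$ occur infinitely often a.s. This extends the sufficiency half of Kesten's criterion [19] to arbitrary target sets.

PROOF OF COROLLARY 1. Let $z_n^2=2LLn+\theta LLLn$ with $\theta>0$. The event $\{|Z_n|\le z_n\}$ has the form $\{S_n\in I_n\}$ for an interval $I_n$. By (4.2), $\pi_n$ is of exact order $(Ln)^{-1}(LLn)^{-(\theta+1)/2}$. Theorem 2(i) applies if $\theta=1$, and Theorem 2(ii) applies if $\theta>3$. The two special cases follow from Example 1 below. □

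PROOF OF COROLLARIES 2 AND 3. If $Z_A>\sqrt{2sw(A)}$, then $S_A>q_{|A|}(e^{-sw(A)})$ by (4.1) and (3.2).

Conversely, if $S_A\ge q_{|A|}(e^{-sw(A)})$, then $1-\Phi(Z_A)$ is at most $e^{-sw(A)}$ plus the mass of the largest atom of $S_A$. Under the hypotheses of Corollary 2, this mass is $o(e^{-sw(A)})$. Hence $Z_A\ge(1-o(1))\sqrt{2sw(A)}$. Corollary 2 follows by applying Theorem 4 to $X$ and to $-X$.

In Corollary 3, sets $A\in\mathcal A_j$ and $A'\in\mathcal A_k$ satisfy $\rho(A,A')\le2^{(1-|j-k|)/2}$, which gives (2.5). For $w(A)=LL|A|$ we have $w_k=\log k+O(1)$, so $\kappa=1$. □

**5. Further examples.** We begin with the two extreme cases of Theorem 2.

EXAMPLE 1 (Sharpness). Let $\varepsilon_n\downarrow0$. If $X$ is standard normal, then $q_n(\varepsilon_n)=z_n\sqrt n$ with $1-\Phi(z_n)=\varepsilon_n$. The Kolmogorov–Erdős–Feller test [13] says that $S_n>z_n\sqrt n$ infinitely often a.s. if and only if $\sum_nn^{-1}z_ne^{-z_n^2/2}=\infty$. This happens precisely when (2.2) fails.

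If $X$ is standard Cauchy, then $q_n(\varepsilon)=n\cot(\pi\varepsilon)$. Lévy's inequality gives, for $\varepsilon\le1/4$,

$$\mathbb P\Big\{\max_{n\le2^{k+1}}|S_n|>2^k\cot(\pi\varepsilon)\Big\}\le C\varepsilon.$$

So $\sum_n\varepsilon_n/n<\infty$ already implies that a.s. $|S_n|\le q_n(\varepsilon_n)$ for large $n$.

EXAMPLE 2 (Rectangles). Theorem 4 applies to *every* infinite family of rectangles in $\mathbb N^d$. Say that an interval $(a,a+\ell]$ has type $(s,i)$ if

$$2^s\le\ell<2^{s+1},\qquad i2^s\le a<(i+1)2^s,$$

and call $s$ its scale. Put two rectangles of the family in the same class if their corresponding sides have the same types. Rounding the $2d$ endpoints gives $H^*(u)\le2d\log(C_d/u)$ for $u\le1$, which implies (2.4).

To check (2.5), take $N$ rectangles from distinct classes. If the scales of two of them differ by more than $2\log_2N+1$ in some coordinate, then $\rho\le1/N$. For the remaining pairs use

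$$\rho(A,A')\le\tfrac12\big(|A\cap A'|/|A|+|A\cap A'|/|A'|\big).$$

A point lies in at most $3^d$ of the chosen rectangles with a given vector of scales. The sum in (2.5) is therefore at most $N+3^dN(4\log_2N+3)^d$. We record three special cases.

(a) For the rectangles $(0,n_1]\times\cdots\times(0,n_d]$ and $w(A)=LL|A|$, we have $\kappa=d$. For every nondegenerate $X$,

$$\limsup_{|A|\to\infty}\pm Z_A/\sqrt{2d\,LL|A|}=1\qquad\text{a.s.}$$

This is Wichura's LIL [28] on the scale of normal scores.

(b) Let $\Lambda\subset\mathbb N$ be infinite. Let $\nu(n)$ be the number of $j$ with $2^j\le n$ for which $\Lambda$ meets $[2^j,2^{j+1})$. For the intervals $(0,n]$, $n\in\Lambda$, and $w=L\nu(n)$, we have $\kappa=1$. For every nondegenerate $X$,

$$\limsup_{n\in\Lambda}\pm Z_n/\sqrt{2L\nu(n)}=1\qquad\text{a.s.}$$

This corresponds to Weber's LIL for subsequences [27].

(c) Let $a_n$ be nondecreasing integers with $1\le a_n\le n$ and $a_{2n}\le2a_n$. Take the windows $(n,n+a_n]$ and $w=\log(n/a_n)+LLn$. The windows with $2^k\le n<2^{k+1}$ form a number of classes of exact order $2^k/a_{2^k}$, so $\kappa=1$. For every $X$, with probability one,

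$$S_{n+a_n}-S_n\le q_{a_n}\big((a_n/(nLn))^s\big)$$

for all large $n$ if $s>1$, while the reverse weak inequality holds infinitely often if $0<s<1$. This covers the window lengths of both the Erdős–Rényi and the Csörgő–Révész laws.

EXAMPLE 3 (Convex sets). Fix $b\ge1$. Consider all nonempty sets $A=K\cap\mathbb N^2$ with $K$ convex and $A\subset[0,b\sqrt{|A|}]^2$. Let $\mathcal A_k$ consist of those with $2^k\le|A|<2^{k+1}$. They lie in $[0,N]^2$, where $N=b\,2^{(k+1)/2}$. We verify (2.4), with constants depending on $b$.

By Bronshtein's theorem ([5]; see also [9]), the compact convex subsets of $[0,N]^2$ have a $tN$-net in the Hausdorff metric with at most $\exp(Ct^{-1/2})$ elements, for $0<t\le1$. A compact convex set within distance $tN$ of $K_0$ lies between the inner and outer parallel bodies of $K_0$ at distance $tN$. These differ by at most $CN(tN+1)$ lattice points. Hence $H_{\mathcal A_k}(u)\le Cu^{-1/2}$ for $C/N\le u\le1$.

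For smaller $u$ we use the standard count of lattice polygons (compare [2]). The convex hull of $A$ is determined by one vertex and the multiset of primitive lattice vectors along its boundary. Their total $\ell^1$-length is at most $4N$. With $\beta=N^{-1/3}$, the number of such multisets is at most

$$e^{4\beta N}\prod_{v\in\mathbb Z^2\setminus\{0\}}(1-e^{-\beta|v|_1})^{-1}\le\exp(4\beta N+C\beta^{-2})\le\exp(CN^{2/3}).$$

Thus $H_{\mathcal A_k}(u)\le\log|\mathcal A_k|\le Cu^{-2/3}$ for $u\le C/N$, and (2.4) holds. By Corollary 3, for every nondegenerate $X$ the LIL holds simultaneously over all these convex sets:

$$\limsup_{|A|\to\infty}\pm Z_A/\sqrt{2LL|A|}=1\qquad\text{a.s.}$$

EXAMPLE 4 (The Feller–Pruitt density). Let $X$ have density $|x|^{-3}$ on $|x|\ge1$, and let $x\ge\sqrt n\ge2$. Truncation at $x$ and the nonuniform Berry–Esseen inequality (Chapter 5 of [24]) give

$$p_n(x)=1-\Phi\big(x/\sqrt{2n\log x}\big)+O(n/x^2).$$

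Lévy's inequality gives $p_n(x)\ge\frac14\mathbb P\{\max_{i\le n}|X_i|>x\}\ge n/(8x^2)$. It follows that

$$q_n((Ln)^{-\gamma})\sim\sqrt{2\gamma\,n\,Ln\,LLn}\quad\text{if }0<\gamma<1,\qquad q_n((Ln)^{-\gamma})\asymp\sqrt{n(Ln)^\gamma}\quad\text{if }\gamma>1.$$

By Theorem 2, the first of these boundaries is crossed infinitely often and the second only finitely often, as for every other continuous distribution. What is special about this density is that its quantiles pass from the normal regime to the regime of one large summand exactly at the critical exponent $\gamma=1$. The oscillating sequence (1.3) lies in the gap between the two regimes. On the scale of normal scores no oscillation is needed, and (2.1) holds unchanged.
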